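\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tU}{\tilde U}
\newcommand{\tD}{\tilde D}

\title{Dual filtered graphs from lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrias and Pylyavskyy showed that the M\"obius deformations of Young's lattice, the shifted Young's lattice, and the Young-Fibonacci lattice satisfy $DU-UD=D+I$. They treated each lattice separately. We give one short proof, valid for every weighted differential lattice, in which no M\"obius function is computed. After conjugation by the zeta operator, the relation says only that the edge from $x\wedge y$ to $x$ has the same multiplicity as the edge from $y$ to $x\vee y$. The method also covers the binary tree, and it shows that the M\"obius deformation of a differential poset is a dual filtered graph exactly when the poset is a lattice.
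\end{abstract}

\maketitle

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
M\"obius deformation & Earlier proofs & This paper\\
\hline
Young & \cite[\S4.2]{PP}, \cite[\S9]{Y} & Theorem \ref{thm:lattice}, Section \ref{sec:young}\\
\hline
Shifted Young & \cite[\S5.2]{PP} & Theorem \ref{thm:lattice}, Section \ref{sec:young}\\
\hline
Young-Fibonacci & \cite[\S6.1]{PP} & Theorem \ref{thm:lattice}, Section \ref{sec:YF}\\
\hline
Binary tree & \cite[\S7.1]{PP} & Section \ref{sec:bin}\\
\hline
\end{tabular}
\end{center}

\tableofcontents

\section{Introduction}

The \textit{differential posets} of Stanley \cite{St} and the \textit{dual graded graphs} of Fomin \cite{F} carry up and down operators with $DU-UD=I$, the relation behind the Robinson-Schensted correspondence. In the $K$-theory of Grassmannians its place is taken by $DU-UD=D+I$. Graphs with this second relation are the \textit{dual filtered graphs} of Patrias and Pylyavskyy \cite{PP}.

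\subsection{The M\"obius construction}

Two main sources of dual filtered graphs appear in \cite{PP}. One is the Pieri construction, whose validity is the Leibniz rule. The other is the \textit{M\"obius construction}. It starts from a dual graded graph, adds one upward loop at $y$ for each upward edge ending at $y$, and replaces the downward edges by $|\mu(x,y)|$ edges from $y$ to $x$ for all $x<y$. The outcome need not be a dual filtered graph. The central result of \cite{PP}, stated there as three theorems, is that the construction succeeds in the three major examples.

\begin{theorem}[\cite{PP}]\label{thm:main}
The M\"obius deformations of Young's lattice, of the shifted Young's lattice, and of the Young-Fibonacci lattice are dual filtered graphs with $DU-UD=D+I$.
\end{theorem}

For each lattice, the proof in \cite{PP} first determines $\mu$ and then counts up-down and down-up paths in the deformed graph. The authors point out that they have no common explanation, and they ask for which dual graded graphs the construction works \cite[\S3.4]{PP}.

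We prove Theorem \ref{thm:main} using only the relation $DU-UD=I$ and the existence of meets and joins. The insertion algorithms and growth rules that \cite{PP} attaches to these graphs are separate results, and we do not discuss them.

\subsection{Zeta vs M\"obius operators}

The M\"obius function depends on the fine structure of a poset, but its inverse, the zeta function, takes only the values $0$ and $1$. We therefore prove a commutation relation for the zeta operator and invert it. In a lattice, each side of that relation has at most one nonzero term in each matrix entry.

The closest earlier work is that of Yeliussizov \cite{Y}, and the inversion step is his. He builds a Cauchy deformation of Young's lattice from his theory of Schur operators and skew Cauchy identities for Grothendieck polynomials. He then reaches the M\"obius deformation through the substitution $D\mapsto-D(1+D)^{-1}$ \cite[Lemma 9.6 and Theorem 9.7]{Y}. That argument concerns Young's lattice only. What we add is that the relation to be inverted can be read off directly from meets and joins, in all three examples at once.

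Our two auxiliary lemmas are classical in substance. Lemma \ref{lem:edges} is a version with multiplicities of Stanley's observation that differential lattices are modular \cite{St}. Lemma \ref{lem:sign} is Rota's sign theorem, with its usual proof through Weisner's identity; see \cite[\S\S3.9--3.10]{EC1}. We prove both, so the proof of Theorem \ref{thm:main} relies on no outside result.

\subsection{Synopsis of the paper}

In Section \ref{sec:dgg}, we fix notation. In Section \ref{sec:proof}, we show that the M\"obius construction succeeds for every weighted differential lattice. In Section \ref{sec:major}, we recall why the three major examples are such lattices, which gives Theorem \ref{thm:main}.

Section \ref{sec:other} is not needed for Theorem \ref{thm:main}. There we treat the one remaining M\"obius deformation shown to be a dual filtered graph in \cite{PP}, and we answer the question of \cite{PP} for differential posets.

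\section{Dual graded graphs and their deformations}\label{sec:dgg}

\subsection{Dual graded graphs}

Let $P$ be a graded poset with least element $\hat0$, rank function $\rho$, and finitely many elements of each rank. We write $x\lessdot y$ if $y$ covers $x$. Operators act on formal linear combinations of elements of $P$, and $[x]v$ is the coefficient of $x$ in $v$.

The downward graph is always the Hasse diagram of $P$. The upward graph has $a(x,y)$ edges from $x$ to $y$, where $a(x,y)=0$ unless $x\lessdot y$. Thus
$$Ux=\sum_y a(x,y)\,y,\qquad Dy=\sum_{x\lessdot y}x.$$
The two graphs form a \textit{dual graded graph} if $DU-UD=I$.

Let $\ell(y)=\sum_x a(x,y)$ be the number of upward edges ending at $y$. The diagonal entries of $DU-UD=I$ say that
\begin{equation}\label{eq:diag}
\sum_{y'}a(y,y')=\ell(y)+1\qquad\text{for all }y.
\end{equation}
Suppose $P$ is a lattice and $x\ne y$ have the same rank. The only possible common upper cover of $x$ and $y$ is $x\vee y$, and the only possible common lower cover is $x\wedge y$. So for a lattice, the off-diagonal entries say that
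\begin{equation}\label{eq:off}
a(y,x\vee y)=a(x\wedge y,x)\qquad\text{for }x\neq y\text{ of equal rank.}
\end{equation}

\begin{definition}
A \textit{weighted differential lattice} is a dual graded graph in which $P$ is a lattice and $a(x,y)>0$ for every cover $x\lessdot y$.
\end{definition}

\subsection{M\"obius construction}

Let $\mu$ be the M\"obius function of $P$, and put $Ly=\ell(y)y$. The up and down operators of the \textit{M\"obius deformation} are
$$\tU=U+L,\qquad \tD y=\sum_{x<y}|\mu(x,y)|\,x.$$
As in \cite[\S5.2]{PP}, multiple edges give rise to multiple loops. The deformation is a \textit{dual filtered graph} if $\tD\tU-\tU\tD=\tD+I$.

\section{M\"obius deformation of a lattice}\label{sec:proof}

\begin{theorem}\label{thm:lattice}
The M\"obius deformation of a weighted differential lattice is a dual filtered graph.
\end{theorem}

The first lemma removes the condition on ranks from \eqref{eq:off}.

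\begin{lemma}\label{lem:edges}
In a weighted differential lattice, $a(y,x\vee y)=a(x\wedge y,x)$ whenever $x\not\le y$.
\end{lemma}

\begin{proof}
Suppose the right side is positive. Choose a chain $x\wedge y=y_0\lessdot\dots\lessdot y_k=y$ and put $x_i=x\vee y_i$, so that $x_0=x$ covers $y_0$. If $i<k$ and $x_i$ covers $y_i$, then $x_i$ and $y_{i+1}$ are two covers of $y_i$, distinct because $x\not\le y$. Their meet is $y_i$ and their join is $x_{i+1}$. By \eqref{eq:off}, $a(y_{i+1},x_{i+1})=a(y_i,x_i)>0$, and in particular $x_{i+1}$ covers $y_{i+1}$. By induction $a(y_k,x_k)=a(y_0,x_0)$, which is the claim.

If the left side is positive, use the same argument upside down, along a chain from $x\vee y$ down to $x$. This is allowed because reversing the order and all edges preserves \eqref{eq:off}.
\end{proof}

\begin{lemma}\label{lem:sign}
In a weighted differential lattice, $|\mu(x,y)|=(-1)^{\rho(y)-\rho(x)}\mu(x,y)$ for all $x\le y$.
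\end{lemma}

\begin{proof}
Let $x<y$ and choose $c$ with $x\lessdot c\le y$. For $s\ge c$, let $f(s)$ be the sum of $\mu(x,z)$ over all $z\ge x$ with $z\vee c=s$. For every $t\ge c$ we have
$$\sum_{c\le s\le t}f(s)=\sum_{x\le z\le t}\mu(x,z)=0,$$
so $f$ vanishes identically. If $z\ne y$ occurs in $f(y)$, then $c\not\le z$, so $c\wedge z=x\lessdot c$, and Lemma \ref{lem:edges} gives $z\lessdot c\vee z=y$. Hence $-\mu(x,y)$ is a sum of terms $\mu(x,z)$ with $z\lessdot y$. Induction on $\rho(y)$ finishes the proof.
\end{proof}

It remains to compute one commutator and invert it.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $\zeta(x,y)$ be $1$ if $x\le y$ and $0$ otherwise. Define
$$Zy=\sum_{x\le y}x,\qquad V=U-L,\qquad E=Z(V-I)-VZ.$$
We claim that $E=0$. By \eqref{eq:diag} we have $(V-I)y=\sum_{y'}a(y,y')(y'-y)$. This and the definition of $\ell(x)$ give
\begin{align*}
[x]Z(V-I)y&=\sum_{y'}a(y,y')\bigl(\zeta(x,y')-\zeta(x,y)\bigr),\\
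[x]VZy&=\sum_{x'}a(x',x)\bigl(\zeta(x',y)-\zeta(x,y)\bigr).
\end{align*}
If $x\le y$, every term of both sums vanishes. Therefore
\begin{equation}\label{eq:E}
[x]Ey=\begin{cases}
0&\text{if }x\le y,\\[1ex]
\displaystyle\sum_{y'\ge x}a(y,y')-\sum_{x'\le y}a(x',x)&\text{if }x\not\le y.
\end{cases}
\end{equation}
Let $x\not\le y$. An upper cover of $y$ lying above $x$ must be $x\vee y$, and a lower cover of $x$ lying below $y$ must be $x\wedge y$. So $[x]Ey=a(y,x\vee y)-a(x\wedge y,x)$, which is $0$ by Lemma \ref{lem:edges}.

Now put $Sy=(-1)^{\rho(y)}y$ and $N=SZ^{-1}S$. We have $SVS=-\tU$, since $U$ raises rank by one and $L$ preserves it. Conjugating $Z^{-1}EZ^{-1}=(V-I)Z^{-1}-Z^{-1}V$ by $S$ gives
\begin{equation}\label{eq:N}
N\tU-\tU N-N=SZ^{-1}EZ^{-1}S.
\end{equation}
The right side is zero. By definition $Z^{-1}y=\sum_{x\le y}\mu(x,y)x$, so Lemma \ref{lem:sign} says that $N=\tD+I$. Thus $\tD\tU-\tU\tD=\tD+I$.
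\end{proof}

\begin{remark}\label{rem:general}
The derivations of \eqref{eq:E} and \eqref{eq:N} use only \eqref{eq:diag}, so they hold whether or not $P$ is a lattice.
\end{remark}

\section{Major examples}\label{sec:major}

Theorem \ref{thm:main} follows from Theorem \ref{thm:lattice} because the three graphs are weighted differential lattices. This fact is classical \cite{F,St} and is also the starting point of \cite{PP}. We include the verification for completeness.

\subsection{Young's lattice and shifted Young's lattice}\label{sec:young}

Young diagrams form a lattice under union and intersection, and so do shifted diagrams. In both, a cover adds one cell. Give every cell of a Young diagram weight $1$. In a shifted diagram, give diagonal cells weight $1$ and all other cells weight $2$. For $x\lessdot y$, let $a(x,y)$ be the weight of the added cell. These are the graphs deformed in \cite[\S4.2 and \S5.2]{PP}.

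Both sides of \eqref{eq:off} equal the weight of $x\setminus y$ if this set is a single cell, and both vanish otherwise.

For \eqref{eq:diag}, follow the boundary of $y$ from the end of its first row. Addable and removable cells alternate, beginning with an addable one, and we need the alternating sum of their weights to be $1$. For a Young diagram the last of these cells is addable, and the sum is $1-1+\dots+1=1$. For a shifted diagram the last of these cells, and no other, is diagonal. The sum is then $(2-2)+\dots+(2-2)+1$ or $(2-2)+\dots+(2-2)+2-1$, and both equal $1$.

\begin{example}
In the shifted Young's lattice, $\tU(2)=2\cdot(2)+2\cdot(3)+(2,1)$ and $\tD(2)=(1)$. Hence $\tD\tU(2)=3\cdot(2)+2\cdot(1)$ and $\tU\tD(2)=2\cdot(2)+(1)$. The difference is $(2)+(1)=(I+\tD)(2)$.
\end{example}

\subsection{Young-Fibonacci lattice}\label{sec:YF}

Here the elements are words in the letters $1$ and $2$, ranked by the sum of their letters, and all multiplicities are $1$. The word $1w$ covers only $w$, and the word $2w$ covers exactly the upper covers of $w$. Thus the upper covers of $w$ are $1w$ and the words $2v$ with $v\lessdot w$, and
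$$DUw=D(1w)+\sum_{v\lessdot w}D(2v)=w+\sum_{v\lessdot w}Uv=w+UDw.$$

\begin{lemma}\label{lem:YF}
This poset is a lattice.
\end{lemma}

\begin{proof}
Let $x^-$ be $x$ with its first letter removed, and let $\varnothing^-=\varnothing$. Since $v\lessdot1v\lessdot2v$, we have $x^-\le x\le2(x^-)$. The map $w\mapsto2w$ preserves order, because $v\lessdot w$ implies $w\lessdot2v\lessdot2w$. So does $x\mapsto x^-$: every lower cover $x$ of $1w$ or of $2w$ is $w$, $1w$, or $2v$ with $v\lessdot w$, and so has $x^-\le w$. It follows that
\begin{equation}\label{eq:YF}
x\le2w\quad\text{if and only if}\quad x^-\le w.
\end{equation}

Meets of incomparable words now exist by induction on the sum of their ranks. Indeed, $x\wedge1w=x\wedge w$ because $1w$ covers only $w$, and $2v\wedge2w=2(v\wedge w)$ by \eqref{eq:YF}. Also by \eqref{eq:YF}, any two words lie below a sufficiently long word $22\cdots2$. Their common upper bounds are closed under meets, so the one of least rank is their join.
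\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Other examples}\label{sec:other}

\subsection{Binary tree deformation}\label{sec:bin}

Let $W$ be the set of words in the letters $0$ and $1$, with $x\le y$ if $x$ is a subsequence of $y$. Let $P$ be $W$ with a new least element $\hat0$. The upward edges are $\hat0\to\varnothing$, $w\to w0$, and $w\to w1$. This is Fomin's pair consisting of the lifted binary tree and \textit{BinWord} \cite[Example 2.4.1]{F}, with the initial $1$ of each label removed. The poset is not a lattice.

The next result is obtained in \cite[\S7.1]{PP} from multi-quasisymmetric functions and Bj\"orner's formula for the M\"obius function of subword order \cite{B}. Neither is needed here.

\begin{proposition}
The M\"obius deformation of this graph is a dual filtered graph.
\end{proposition}

\begin{proof}
Condition \eqref{eq:diag} is clear. By Remark \ref{rem:general} and \eqref{eq:N}, it suffices to show that $E=0$ and that $N$ has nonnegative entries.

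Let $x\not\le y$. If $y=\hat0$, both sums in \eqref{eq:E} are $1$ for $x=\varnothing$ and $0$ for all other $x$. If $y\in W$, write $x=x'c$ with $c$ a letter. For a letter $b$, we have $x\le yb$ exactly when $b=c$ and $x'\le y$. So both sums equal $\zeta(x',y)$, and $E=0$.

Since $\mu(\hat0,\varnothing)=-1$ and $\mu(\hat0,w)=0$ for nonempty $w$, we may check signs with the operators of the poset $W$. Fix a letter $c$. Let $R$ append $c$ to a word, and let $Q$ be the projection onto the words not ending in $c$. Sorting the subwords of $yc$ by whether they end in $c$ gives $ZR=(R+Q)Z$. Hence $Z^{-1}R=RZ^{-1}-Z^{-1}Q$, and conjugation by $S$ gives $N(yc)=RNy+NQy$. The entries of $N$ are therefore nonnegative, by induction on length.
\end{proof}

\subsection{Differential posets that are not lattices}

A \textit{differential poset} is a dual graded graph with $a(x,y)=1$ for every cover. For these, Theorem \ref{thm:lattice} has a converse.

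\begin{theorem}\label{thm:converse}
The M\"obius deformation of a differential poset $P$ is a dual filtered graph if and only if $P$ is a lattice.
\end{theorem}

We use two standard facts about a finite poset $J$ with least and greatest elements.
\begin{itemize}
\item[(a)] If any two elements of $J$ that cover a common element have a join, then $J$ is a lattice \cite[Lemma 2.1]{BEZ}.
\item[(b)] If moreover each such join of two distinct elements covers both of them, then $J$ is semimodular, and $(-1)^{\rho(y)-\rho(x)}\mu(x,y)\ge0$ for all $x\le y$ in $J$ \cite[Propositions 3.3.2 and 3.10.1]{EC1}.
\end{itemize}

For $x\not\le y$, let $\alpha(x,y)$ count the upper covers of $y$ that lie above $x$, and let $\beta(x,y)$ count the lower covers of $x$ that lie below $y$. By \eqref{eq:E}, $[x]Ey=\alpha(x,y)-\beta(x,y)$. Call $\rho(y)-\rho(x)$ the \textit{depth} of the pair $(x,y)$. An operator $T$ \textit{vanishes to depth $k$} if $[x]Ty=0$ for all pairs of depth at most $k$.

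\begin{lemma}\label{lem:depth}
If $E$ vanishes to depth $k$, then every interval of $P$ of length at most $k+2$ is a semimodular lattice.
\end{lemma}

\begin{proof}
We first show that $\beta(x,y)\le1$ for all pairs $x\not\le y$ of depth at most $k$. Take a counterexample with $\rho(y)$ minimal, and let $x_1\ne x_2$ be lower covers of $x$ lying below $y$. Then $x_1<y$, so we can choose $y_0$ with $x_1\le y_0\lessdot y$. By minimality, $\alpha(x,y_0)=\beta(x,y_0)=1$. Thus $x_2\not\le y_0$, and some upper cover $y_1$ of $y_0$ lies above $x$. The elements $y$ and $y_1$ are distinct, and both lie above $x_2$. The pair $(x_2,y_0)$ has the same depth as $(x,y)$, so $\beta(x_2,y_0)=\alpha(x_2,y_0)\ge2$. This contradicts minimality.

Now let $J$ be an interval of length at most $k+2$, and let $x_1\ne x_2$ in $J$ cover a common element of $J$. Since $DU-UD=I$, they have a common upper cover $x$ in $P$. If $y\in J$ lies above $x_1$ and $x_2$, then $(x,y)$ has depth at most $k$, so $x\le y$ by the first paragraph. Taking $y$ to be the top of $J$ shows that $x\in J$. Hence $x$ is the join of $x_1$ and $x_2$ in $J$, and (a) and (b) apply.
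\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
One direction is Theorem \ref{thm:lattice}. For the other, assume that $\tD\tU-\tU\tD=\tD+I$, and put $\Delta=N-\tD-I$. Then \eqref{eq:N} becomes
\begin{equation}\label{eq:Delta}
E=ZS\,(\Delta\tU-\tU\Delta-\Delta)\,SZ.
\end{equation}
The operator $E$ raises rank by at most one, so it vanishes to depth $-2$. Suppose it vanishes to depth $k$. By Lemma \ref{lem:depth} and (b), $\Delta$ vanishes to depth $k+2$. Since $\tU$ raises rank by at most one, while $Z$ and $S$ never raise it, \eqref{eq:Delta} shows that $E$ vanishes to depth $k+1$. Hence $E=0$, and every interval of $P$ is a lattice.

Any two elements $x,y$ have a common upper bound, by induction on $\rho(x)$. This is clear for $x=\hat0$. Otherwise take $x'\lessdot x$ and an element $z$ above $x'$ and $y$. Either $x\le z$, or $\alpha(x,z)=\beta(x,z)\ge1$ and some cover of $z$ lies above $x$.

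Thus $x$ and $y$ lie in a common interval $[\hat0,t]$, and their meet there is their meet in $P$. Joins then exist as in the proof of Lemma \ref{lem:YF}.
\end{proof}

\begin{remark}
Byrnes \cite{By} proved that the only differential posets that are lattices are Young's lattice and the Young-Fibonacci lattice. Together with Theorem \ref{thm:converse}, this shows that the two differential posets treated in \cite{PP} are the only ones for which the M\"obius construction succeeds.
\end{remark}

\begin{thebibliography}{BEZ}

\bibitem[Bj]{B} A.~Bj\"orner, \textit{The M\"obius function of subword order}, in: Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 118--124.

\bibitem[BEZ]{BEZ} A.~Bj\"orner, P.~Edelman, and G.~Ziegler, \textit{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. 5 (1990), 263--288.

\bibitem[By]{By} P.~Byrnes, \textit{Structural aspects of differential posets}, Ph.D. thesis, University of Minnesota, 2012.

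\bibitem[F]{F} S.~Fomin, \textit{Duality of graded graphs}, J. Algebraic Combin. 3 (1994), 357--404.

\bibitem[PP]{PP} R.~Patrias and P.~Pylyavskyy, \textit{Dual filtered graphs}, Algebraic Combinatorics 1 (2018), 441--500. Section numbers refer to arXiv:1410.7683.

\bibitem[S1]{St} R.~Stanley, \textit{Differential posets}, J. Amer. Math. Soc. 1 (1988), 919--961.

\bibitem[S2]{EC1} R.~Stanley, \textit{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem[Y]{Y} D.~Yeliussizov, \textit{Symmetric Grothendieck polynomials, skew Cauchy identities, and dual filtered Young graphs}, J. Combin. Theory Ser. A 161 (2019), 453--485. Numbering refers to arXiv:1711.09544.

\end{thebibliography}

\end{document}
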